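\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The anisotropic $N$-Liouville equation beyond finite mass]{Classification of solutions to the anisotropic $N$-Liouville equation for arbitrary norms and slowly growing mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35J92, 35B06, 35B08, 35B40, 35B53}
\keywords{Liouville equation; Finsler $N$-Laplacian; Crystalline norms; Infinite mass; Pohozaev identity}

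\begin{abstract}
Let $N\ge2$ and let $H$ be any norm on $\R^N$, possibly asymmetric, with no assumption of smoothness or strict convexity. We find $\sigma>0$ such that every solution of
$$-\Delta_N^H u=e^u\quad\text{in }\R^N$$
with $\liminf_{R\to\infty}R^{-\sigma}\int_{B_R}e^u\,dx=0$ is a standard bubble. The same holds in convex cones. For every symmetric norm in the plane we obtain $\sigma=1$, which is optimal. This improves the theorem of Ciraolo and Li, which requires finite mass and a $C^2$ uniformly convex norm.
\end{abstract}

\maketitle

\section{Introduction}

The entire solutions of the Liouville equation $-\Delta u=e^u$ in $\R^2$ form an infinite dimensional family, and a basic question is which conditions at infinity single out the radial ones. Chen and Li \cite{ChL} showed that finiteness of the mass $\int e^u\,dx$ is such a condition. Chanillo and Kiessling \cite{CK} gave an isoperimetric proof, and Esposito \cite{E} extended the result to the $N$-Laplacian in $\R^N$.

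This paper concerns the anisotropic equation
\begin{equation}\label{eq}
-\Delta_N^Hu=e^u\quad\text{in }\R^N,\qquad N\ge2,
\end{equation}
where $\Delta_N^H$ is the operator associated with the energy $\frac1N\int H^N(\nabla u)\,dx$. Here $H$ is a \emph{norm} in the wide sense: it is convex, positively $1$-homogeneous and positive away from the origin. We call it \emph{symmetric} if $H(-\xi)=H(\xi)$. Its dual is $H_0(x)=\sup\{x\cdot\xi:H(\xi)\le1\}$, and $\hat H_0(x)=H_0(-x)$.

As $H$ need not be differentiable, by a \emph{solution} of \eqref{eq} we mean a function $u\in W^{1,N}_{\rm loc}(\R^N)$ for which there is a measurable field $z$, called a \emph{flux}, with $-\dv z=e^u$ in distributions and
\begin{equation}\label{flux}
H_0(z)\le H^{N-1}(\nabla u),\qquad z\cdot\nabla u=H^N(\nabla u)\quad\text{a.e.}
\end{equation}
Condition \eqref{flux} says that $z$ is a subgradient of $H^N/N$ at $\nabla u$, so for differentiable $H$ this is the usual notion of weak solution. Examples are the \emph{bubbles}
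\begin{equation}\label{bubble}
u(x)=\log\frac{N\left(\frac{N^2}{N-1}\right)^{N-1}\lambda^N}{\left[1+\big(\lambda\hat H_0(x-x_0)\big)^{\frac N{N-1}}\right]^N},\qquad\lambda>0,\ x_0\in\R^N,
\end{equation}
with flux $z=-H^{N-1}(\nabla u)\,(x-x_0)/\hat H_0(x-x_0)$.

Ciraolo and Li \cite[Theorem 1.1]{CL} proved that every solution of finite mass is a bubble, provided that $H\in C^2(\R^N\setminus\{0\})$ and $H^2$ is uniformly convex. For $N=2$ this settled a conjecture of Wang and Xia \cite{WX} about symmetric norms. The theorem was extended to convex cones by Dai, Gui and Luo \cite{DGL}. Singular weights are treated in \cite{XZ}, and in \cite{CEL} for the Euclidean norm, and sign-changing coefficients in \cite{LTW}. All these works assume finite mass and a regular norm. For the Euclidean norm, Catino, Monticelli and Roncoroni \cite{CMR} replaced finite mass by a lower bound on $u$ with leading term $-\frac{N^2}{N-1}\log|x|$, even on manifolds of nonnegative Ricci curvature; see also \cite{Cai}. Some condition at infinity is needed, in contrast with the critical anisotropic $p$-Laplace equation for $p<N$ \cite{Le}.

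Our main result removes all hypotheses on the norm and lets the mass grow like a power of the radius.

\begin{theorem}\label{thm1}
Let $N\ge2$ and let $H$ be any norm. There is $\sigma=\sigma(N,H)>0$ with the following property. If $u$ is a solution of \eqref{eq}, then either $u$ is a bubble \eqref{bubble}, or there is $c_u>0$ such that
\begin{equation}\label{growth}
\int_{B_R}e^u\,dx\ge c_uR^\sigma\quad\text{and}\quad\inf_{B_R}u\le-c_uR^{\frac\sigma{N-1}}\qquad\text{for all large }R.
\end{equation}
\end{theorem}

In particular, solutions of finite mass are bubbles for every norm, including the crystalline ones. The same is true of solutions with any logarithmic lower bound at infinity. In the setting of the Wang--Xia conjecture we find the exact threshold.

\begin{theorem}\label{thm2}
If $N=2$ and $H$ is any symmetric norm, then Theorem \ref{thm1} holds with $\sigma=1$. Thus a solution is a bubble if and only if
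$$\liminf_{R\to\infty}\frac1R\int_{B_R}e^u\,dx=0 .$$
\end{theorem}

This is optimal, because the solution $u=\log(2H^2(e_1)/\cosh^2x_1)$ has linear mass growth and linear decay. For the Euclidean norm, Theorem \ref{thm2} can be derived from Liouville's formula and the value distribution theory of locally univalent meromorphic functions; see \cite{EGLX,CLZ} for this approach. No such formula is available for a general norm.

The proof of Theorem \ref{thm1} works in any open convex cone $\CC\subseteq\R^N$ with vertex at the origin, and so it also improves the result of \cite{DGL}. A \emph{solution in $\CC$} is a function $u$, belonging to $W^{1,N}(\CC\cap B_R)$ for all $R$, for which some $z$ satisfies \eqref{flux} and
$$\int_\CC z\cdot\nabla\varphi\,dx=\int_\CC e^u\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\R^N).$$

\begin{theorem}\label{thm3}
Let $H$ be any norm. There is $\sigma=\sigma(N,H,\CC)>0$ such that every solution in $\CC$ either has the form \eqref{bubble} with $x_0+\CC=\CC$, or satisfies \eqref{growth} with $\CC\cap B_R$ in place of $B_R$.
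\end{theorem}

The exponent in Theorem \ref{thm1} cannot exceed $1$ in any dimension (Remark \ref{rk}). We do not know whether $\sigma=1$ is admissible when $N\ge3$, or when $N=2$ and $H$ is asymmetric. In these cases our exponent is not explicit.

\subsection{Derivation of the growth estimates}
In \cite{CL} the mass is computed by inserting a $C^1$ expansion of $u$ at infinity into a Pohozaev identity. That route is closed here. Even the bubbles may fail to be $C^1$, and a solution of infinite mass may have arbitrarily high peaks in every large annulus.

We use instead the scale invariant quantity $\omega(r)=r\fint_{B_r}|\nabla u|$, which is insensitive to the height of the peaks. On a long annulus, a truncated test function produces one Wulff sphere that misses the peaks and on which the Pohozaev integrand has almost the same lower bound as for a fundamental solution. This bounds the enclosed mass by that of a bubble, up to an error that is small relative to $\omega$ (Proposition \ref{key}). It follows that $\omega$ is either bounded or grows like a power. Pohozaev identities on selected spheres are also used in \cite{LTW}, and avoiding the concentration set is an idea from Ginzburg--Landau theory \cite{SS}.

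\subsection{Outline of the proofs}
If $\omega$ is bounded, the mass is at most that of a bubble. We then conclude by the isoperimetric argument of \cite{Lions,CK,E,CL}, in a form that needs neither regular level sets nor the equality case of Wulff's inequality.

In the plane, the stress-energy tensor has a potential $\Psi$, and $\Xi=\Psi+2z$ is divergence free. The matrix $D\Xi$ plays the role of the Schwarzian derivative of the developing map. When $\omega$ is large, $\Xi$ almost solves a degenerate elliptic differential inclusion, to which ideas of \v Sver\'ak \cite{Sv} and Zhang \cite{Zh} apply. As a result $H^2(\nabla u)$ is close to a function that obeys the maximum principle. The errors are summable over the scales, which gives the endpoint $\sigma=1$.

\subsection{Notation and organization of the paper}
In Sections \ref{s2}--\ref{s4}, $u$ is a solution in $\CC$, and $B_r$ stands for the part in $\CC$ of the Euclidean ball centered at $0$. We write
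\begin{gather*}
N'=\tfrac N{N-1},\quad\gamma_*=\tfrac{N^2}{N-1},\quad\rho=\hat H_0,\quad W_r=\{x\in\CC:\rho(x)<r\},\quad\kappa=N|W_1|,\\
h=H(\nabla u),\quad G=\frac{h^N}N,\quad M(r)=\int_{B_r}e^u,\quad\omega(r)=r\fint_{B_r}|\nabla u|,\quad\Omega(r)=\sup_{s\le r}\omega(s).
\end{gather*}
By H\"older's inequality, $\Omega(r)<\infty$. We have $H(-\nabla\rho)=1$ and $x\cdot\nabla\rho=\rho$ a.e. The scaling $u\mapsto u(s\,\cdot)+N\log s$ preserves solutions and turns $M(r),\omega(r)$ into $M(sr),\omega(sr)$. Constants $c,C>0$ depend only on $N$, on $\CC$, and on the maximum and minimum of $H$ on the unit sphere. Further dependence is shown by subscripts.

Section \ref{s2} contains local estimates and the construction of the stress-energy tensor. The growth estimates are derived in Section \ref{s3}. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{s4}, and Theorem \ref{thm2} in Section \ref{s5}.

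\section{Preliminaries}\label{s2}

We begin with estimates that use only the growth conditions contained in \eqref{flux}.

\begin{lemma}\label{basic}
The function $u$ is continuous on $\overline\CC$. Let $r>0$, $\omega=\omega(4r)$ and $\ell=\inf_{B_{2r}}u$. Then, for $1\le q<N$,
\begin{gather}
M(2r)\le C\omega^{N-1},\qquad r\Big(\fint_{B_{2r}}|\nabla u|^q\Big)^{1/q}\le C_q\,\omega,\label{b1}\\
\fint_{B_{2r}}e^{c(u-\ell)/\omega}+\int_{B_{2r}}\frac{|\nabla u|^N}{(\omega+u-\ell)^N}\le C,\label{b2}\\
\omega(r)\le C\,(u(0)-\ell).\label{b3}
\end{gather}
Moreover, there is a constant $\alpha>0$ such that, for $0<\theta\le\frac18$,
\begin{align}
\omega(\theta r)&\le C\theta^\alpha\omega(r)+C_\theta M(r)^{\frac1{N-1}},\label{b4}\\
\omega(r/8)&\le C\fint_{B_{\theta r}}|u|+C_\theta M(r)^{\frac1{N-1}}\qquad\text{if }r\ge1.\label{b5}
\end{align}
\end{lemma}

\begin{proof}
If $\CC\ne\R^N$, it is the epigraph of a $1$-homogeneous Lipschitz function. Hence it is the image of a half-space under a bi-Lipschitz map preserving $|x|$. We pull $u$ back by this map and reflect it evenly. So it suffices to argue in $\R^N$, assuming that
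$$-\dv z=Ve^u,\quad c\le V\le C,\quad z\cdot\nabla u\ge c|\nabla u|^N,\quad|z|\le C|\nabla u|^{N-1}.$$
Put
$$\Theta=\frac{z\otimes z}{(z\cdot\nabla u)^{2/N'}}+I-\frac{\nabla u\otimes\nabla u}{|\nabla u|^2},\qquad\mathcal A(x,\xi)=(\Theta(x)\xi\cdot\xi)^{\frac{N-2}2}\,\Theta(x)\xi,$$
with $\Theta=I$ where $\nabla u=0$. Then $cI\le\Theta\le CI$, $z=\mathcal A(x,\nabla u)$, and
$$(\mathcal A(x,\xi)-\mathcal A(x,\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^N.$$
Since $e^u\in L^q_{\rm loc}$ for all $q<\infty$ by Trudinger's inequality, $u$ is continuous \cite{Se}.

We use the following facts about the operator $\dv\mathcal A$ (see \cite{Se,Tr} and \cite[Chapters 3 and 6]{HKM}). Here $B_s\Subset B_{s'}$, and the constants also depend on $s'/s$.
\begin{itemize}
\item[(a)] A subsolution $v$ in $B_{s'}$ satisfies $\sup_{B_s}v\le C\fint_{B_{s'}}v^+$.
\item[(b)] A positive supersolution $v$ in $B_{s'}$ satisfies $\int_{B_s}|\nabla\log v|^N\le C$. By the weak Harnack and Caccioppoli inequalities, it also satisfies $s(\fint_{B_s}|\nabla v|^q)^{1/q}\le C_q\inf_{B_s}v$ for $q<N$.
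\item[(c)] Solutions satisfy the comparison principle and the Harnack, Caccioppoli and interior H\"older estimates.
\end{itemize}

Let $\hat u\le u$ be the $\mathcal A$-harmonic function in a ball $B_s$ with boundary values $u$. Put $w=u-\hat u$ and $m=M(s)^{1/(N-1)}$. Testing with truncations of $w$ gives $\int_{\{t<w<t'\}}|\nabla w|^N\le C(t'-t)m^{N-1}$. Trudinger's inequality for $\min(w,t)$ then gives $|\{w\ge t\}|\le Cs^Ne^{-ct/m}$. Summing over the layers $\{jm<w\le(j+1)m\}$, we obtain the Brezis--Merle type estimates (cf.\ \cite{BM})
\begin{equation}\label{BM}
\fint_{B_s}e^{cw/m}\le C,\qquad s\fint_{B_s}|\nabla w|\le Cm .
\end{equation}

Let $\ell'=\inf_{B_{7r/2}}u$. By (a) and Poincar\'e's inequality, $\ell'\ge\fint_{B_{4r}}u-C\omega$, so $\ell-\ell'\le C\omega$. Now (b), applied to $u-\ell'+\omega$ with $s=13r/4$, gives the gradient bounds in \eqref{b1} and \eqref{b2}. Testing the equation with a cutoff function, we also get $M(3r)\le C\omega^{N-1}$. For $s=3r$ we have $\ell'\le\hat u\le u$, so $\hat u\le\ell'+C\omega$ in $B_{2r}$ by Harnack's inequality. Together with \eqref{BM}, this completes \eqref{b2}. Estimate \eqref{b3} is (b) for $u-\ell$.

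Next take $s=r$. By (a) and (c), $\theta r\fint_{B_{\theta r}}|\nabla\hat u|\le C\theta^\alpha r\fint_{B_r}|\nabla\hat u|$, and \eqref{b4} follows from \eqref{BM}. If $r\ge1$, then $\sup_{B_{r/2}}\hat u\le C\fint_{B_r}u^+\le C_1m$, because $(u^+)^{N-1}\le Ce^u$. By Harnack's inequality and \eqref{BM},
$$\sup_{B_{r/4}}(C_1m-\hat u)\le C\fint_{B_{\theta r}}(C_1m-\hat u)\le C\fint_{B_{\theta r}}|u|+C_\theta m .$$
Caccioppoli's inequality and \eqref{BM} now give \eqref{b5}.
\end{proof}

The flux of a solution need not be unique. We now select one, together with a substitute $Z$ for $z\otimes\nabla u$, for which the Pohozaev identity holds.

\begin{lemma}\label{stress}
There are a flux $z$ and a matrix field $Z$ with $|Z|\le Ch^N$, $\tr Z=h^N$ and
\begin{equation}\label{Zlow}
\nabla\rho\cdot Zx\ge-\rho h\,z\cdot\nabla\rho-h^{N-1}x\cdot\nabla u-\rho h^N\quad\text{a.e.},
\end{equation}
such that, for every $\phi\in C_c^\infty([0,\infty))$,
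\begin{equation}\label{Poh}
\int_\CC\Big[N\phi(\rho)e^u+\phi'(\rho)\big(\nabla\rho\cdot Zx+\rho(e^u-G)\big)\Big]dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose norms $H_j\to H$, locally uniformly, that are smooth away from $0$ and have $H_j^2$ uniformly convex. Fix $k$, and let $v_j$ minimize
$$\int_{B_k}\Big[\tfrac1NH_j^N(\nabla v)-e^uv+\tfrac12(v-u)^2\Big]dx$$
among functions equal to $u$ on $\CC\cap\{|x|=k\}$. The $v_j$ are bounded in $W^{1,N}(B_k)$. Comparing $v_j$ with $u$ and using any flux $z^0$ of $u$, we find
$$\int_{B_k}\Big[\tfrac1NH^N(\nabla v_j)-\tfrac1Nh^N-z^0\cdot\nabla(v_j-u)\Big]+\frac12\int_{B_k}(v_j-u)^2\le o(1).$$
By \eqref{flux}, the bracket is at least
$$\tfrac1NH^N(\nabla v_j)-h^{N-1}H(\nabla v_j)+\tfrac1{N'}h^N\ge c\,|H(\nabla v_j)-h|^N .$$
Take $j=j(k)$ large and relabel. We obtain norms $H_k\to H$ and minimizers $u_k$ such that $h_k=H_k(\nabla u_k)$ and $z_k=h_k^{N-1}\nabla H_k(\nabla u_k)$ satisfy
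\begin{equation}\label{appr}
\|u_k-u\|_{L^2(B_k)}+\|h_k-h\|_{L^N(B_k)}\le\frac1k,\qquad-\dv z_k=f_k:=e^u+u-u_k,
\end{equation}
with the natural boundary condition on $\partial\CC$.

On each $B_R$, it follows that $u_k\rightharpoonup u$ in $W^{1,N}$ and that $f_k\to e^u$ in $L^q$ for all $q<\infty$. Along a subsequence, $h_k\to h$ a.e., $z_k\rightharpoonup z$ in $L^{N'}$ and, by equi-integrability, $z_k\otimes\nabla u_k\rightharpoonup Z$ in $L^1$. Clearly $-\dv z=e^u$, $H_0(z)\le h^{N-1}$, $|Z|\le Ch^N$ and $\tr Z=h^N$. Testing \eqref{appr} with $\varphi(u_k-u)$, where $\varphi\in C_c^\infty(\CC)$, shows that $z\cdot\nabla u=h^N$. So $z$ is a flux.

There are $\tau_k\to1$ such that both $\tau_k\rho h_k+x\cdot\nabla u_k$ and $\tau_kh_k^{N-1}+z_k\cdot\nabla\rho$ are nonnegative. The weak limit of their product gives \eqref{Zlow}.

Finally, let $Y=\phi(\rho)x$. For small $|\varepsilon|$, the map $\mathrm{id}+\varepsilon Y$ is a bi-Lipschitz bijection of $\CC$. Comparing $u_k$ with $u_k\circ(\mathrm{id}+\varepsilon Y)^{-1}$, we get for large $k$
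$$\int_\CC\sum_{i,j}\big(z_k\otimes\nabla u_k-\tfrac1Nh_k^NI\big)_{ij}\,\partial_iY_j=\int_\CC f_k\,Y\cdot\nabla u_k .$$
The right-hand side tends to $\int e^uY\cdot\nabla u=-\int e^u\dv Y$, and \eqref{Poh} follows.
\end{proof}

From now on $z$ and $Z$ are the fields just constructed.

\section{Growth at infinity}\label{s3}

The following bound holds for every solution, with no condition at infinity.

\begin{proposition}\label{key}
If $R\ge Cr$, then
$$\Big(\frac{M(r)}\kappa\Big)^{\frac1{N-1}}\le\gamma_*+C\,\Omega(R)\Big(\log\frac Rr\Big)^{-\frac1{2N}}.$$
\end{proposition}

\begin{proof}
By scaling, we may assume that $r$ is a fixed constant with $B_r\subset W_1$. Choose $r_j=Ce^j$ with $W_{e^{j+1}}\subset B_{2r_j}$. Let $L$ be the largest integer with $4r_L\le R$. Then $L$ is large and comparable to $\log(R/r)$.

We use the coordinate $t=\log\rho\in[0,L]$. Let $\av f=\av f(t)$ be the mean of $f$ over the slice $\CC\cap\{\rho=e^t\}$ with respect to the cone measure, so that $\int f\rho^{-N}dx=\kappa\int\av f\,dt$. Put $\Lambda=\Omega(R)$ and
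$$v=-\frac u\Lambda,\quad a=x\cdot\nabla v=\partial_tv,\quad k=\frac{\rho h}\Lambda,\quad b=-\frac{\rho^{N-1}z\cdot\nabla\rho}{\Lambda^{N-1}},\quad p=\frac{\rho^{N-1}\nabla\rho\cdot Zx}{\Lambda^N}.$$
Then $0\le k-a\le Ck$ and $0\le k^{N-1}-b\le Ck^{N-1}$, and \eqref{Zlow} reads
\begin{equation}\label{plow}
p\ge k^N-k(k^{N-1}-b)-k^{N-1}(k-a).
\end{equation}
Define $\gamma=\gamma(t)>0$ by $\kappa(\Lambda\gamma)^{N-1}=\int_{W_{e^t}}e^u$. It is increasing, and $\gamma\le C$ by \eqref{b1}. The equation tested with functions of $\rho$, and the identity \eqref{Poh}, give for a.e.\ $t$
\begin{equation}\label{slice}
\av b=\gamma^{N-1},\qquad\av{p-\tfrac1Nk^N}\le\frac N\Lambda\gamma^{N-1}.
\end{equation}
We look for a slice on which the deficit
$$\mathcal E=\gamma^{N-1}(k-a)+\gamma(k^{N-1}-b)+(k-\gamma)(k^{N-1}-\gamma^{N-1})$$
has small mean. Each of its three terms is nonnegative.

Let $\ell(t)$ be the piecewise affine function with $\ell(j)=\sup_{B_{2r_j}}v$ for $j=0,\dots,L$. By \eqref{b1}, \eqref{b2} and H\"older's inequality, $|\ell'|\le C$ and, for $0\le j<L$,
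\begin{equation}\label{cell}
\int_j^{j+1}\Big\langle e^{c|v-\ell|}+(1+|b|)(1+|v-\ell|)+\frac{k^N}{(1+|v-\ell|)^N}\Big\rangle dt\le C .
\end{equation}
Set $K=\sqrt L$. Let $\psi$ be the truncation of $v-\ell$ at the levels $\pm K$, and let $\chi$ be the indicator function of $\{|v-\ell|<K\}$. Let $\eta(t)=\min(1,t,L-t)^+$. Testing the equation with $\eta\psi$ gives
$$\int\big\langle\eta\chi(k^N-\ell'b)+\eta'\psi b\big\rangle\,dt=-\frac1{\kappa\Lambda^{N-1}}\int e^u\eta\psi\,dx .$$
Hence $\int\eta\av{\chi(k^N-\ell'b)}\,dt\le CK$. Next, $\partial_t\psi=\chi(a-\ell')$, and $\eta\gamma^{N-1}$ has total variation at most $C$. Therefore
$$\Big|\int\eta\gamma^{N-1}\av{\chi(a-\ell')}\,dt\Big|\le CK .$$
Finally, by \eqref{slice} and \eqref{cell},
$$\int_0^L\big|\av{\chi(b-\gamma^{N-1})}\big|\,dt=\int_0^L\big|\av{(1-\chi)(b-\gamma^{N-1})}\big|\,dt\le\frac{CL}K .$$
We insert these three bounds into the identity
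$$\mathcal E=(k^N-\ell'b)-\gamma^{N-1}(a-\ell')+(\ell'-\gamma)(b-\gamma^{N-1})$$
and obtain $\int_1^{L-1}\av{\chi\mathcal E}\,dt\le C\sqrt L$.

By \eqref{cell}, the function $\log(1+|v-\ell|)$ is bounded in $W^{1,N}((j,j+1)\times\mathcal S)$, where $\mathcal S=\CC\cap\{\rho=1\}$. The set $\mathcal S$ is bi-Lipschitz equivalent to a sphere or a hemisphere of dimension $N-1$, so $W^{1,N}(\mathcal S)\subset L^\infty(\mathcal S)$. Thus, for $t$ in a subset of $(j,j+1)$ of measure at least $\frac12$, we have $|v-\ell|\le C<K$ on the whole slice. On these slices $\chi=1$. So there is $t>0$ at which \eqref{slice} holds and $\av{\mathcal E}\le CL^{-1/2}$.

Where $k\le2\gamma$, the terms subtracted in \eqref{plow} are bounded by a multiple of the first two terms of $\mathcal E$. Where $k>2\gamma$, they are bounded by a multiple of the third. Hence $p\ge k^N-C\mathcal E$. Also $\av{k^N}\ge\av{k^{N-1}}^{N'}\ge\av b^{N'}=\gamma^N$. So \eqref{slice} yields
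$$\gamma^{N-1}\Big(\gamma-\frac{\gamma_*}\Lambda\Big)\le CL^{-1/2},$$
and therefore $\Lambda\gamma\le\gamma_*+C\Lambda L^{-1/(2N)}$. Since $M(r)\le\kappa(\Lambda\gamma)^{N-1}$, the proof is complete.
\end{proof}

\begin{proposition}\label{decay}
There is a constant $\beta>0$ such that
\begin{equation}\label{d1}
\Omega(r)\le C\,(r/R)^\beta\,\omega(R)+C\qquad\text{for }0<r\le R .
\end{equation}
Moreover, for all large $R$,
\begin{equation}\label{d2}
\omega(R/8)\le C\Big(M(R)^{\frac1{N-1}}+\log R+\fint_{B_1}|u|\Big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{b4}, we can fix $\theta$ so that $\Omega(r)\le\frac14\Omega(r/\theta)+CM(r/\theta)^{1/(N-1)}$. By Proposition \ref{key}, there is then a constant $K>1$ such that
$$\Omega(r)\le\tfrac12\Omega(Kr)+C\qquad\text{for all }r>0 .$$
Since $\Omega(R)\le\max\{\Omega(R/K),K^{N-1}\omega(R)\}$, this implies $\Omega(R)\le C\omega(R)+C$. Iteration gives \eqref{d1}.

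Now let $\theta\le\frac18$ and $\theta R\ge2$. By Poincar\'e's inequality on the balls $B_{2^{-j}\theta R}$ and \eqref{d1},
$$\fint_{B_{\theta R}}|u|\le\fint_{B_1}|u|+C\theta^\beta\omega(R/8)+C\log R .$$
Insert this in \eqref{b5} and fix $\theta$ so small that the term containing $\omega(R/8)$ can be absorbed. This gives \eqref{d2}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm3}}\label{s4}

We need the anisotropic isoperimetric inequality in convex cones, which holds for every norm \cite[Theorem 1.3]{CRS}. If $E\subset\CC$ has finite measure, reduced boundary $\partial^*E$ and outer normal $\nu$, then
\begin{equation}\label{iso}
P(E):=\int_{\CC\cap\partial^*E}H(-\nu)\,d\mathcal H^{N-1}\ge\kappa r^{N-1},\qquad\text{where }|E|=|W_r| .
\end{equation}

\begin{proposition}\label{rigid}
If $\omega$ is bounded, then $u$ has the form \eqref{bubble} with $x_0+\CC=\CC$.
\end{proposition}

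\begin{proof}
Letting $R\to\infty$ and then $r\to\infty$ in Proposition \ref{key}, we obtain
\begin{equation}\label{upper}
M:=\int_\CC e^u\le\kappa\gamma_*^{N-1}.
\end{equation}
Let $t_0=\sup u\le+\infty$, and put
$$\mu(t)=|\{u>t\}|=\frac\kappa Nr(t)^N,\qquad m(t)=\int_{\{u>t\}}e^u,\qquad P(t)=P(\{u>t\}).$$
Here $\mu(t)<\infty$, and $dm=e^td\mu$.

Test the equation with $\eta_R\min((u-s)^+,t-s)$, where $\eta_R$ is a standard cutoff between $B_R$ and $B_{2R}$. For $1<q<N'$, by \eqref{b1} the term containing $\nabla\eta_R$ is $O(R^{N/q-N}\mu(s)^{1-1/q})$, which tends to zero. Hence
\begin{equation}\label{level}
\int_{\{s<u<t\}}h^N=\int_s^tm,\qquad\text{while}\qquad\int_{\{s<u<t\}}h=\int_s^tP
\end{equation}
by the coarea formula. From \eqref{iso}, \eqref{level} and H\"older's inequality we get, for a.e.\ $t<t_0$,
\begin{equation}\label{chain}
N\kappa^{\frac1{N-1}}\mu\le P^{N'}\le m^{\frac1{N-1}}(-\mu').
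\end{equation}
Multiplying by $N'e^t$ and integrating,
$$\gamma_*\kappa^{\frac1{N-1}}M\le\int_{-\infty}^{t_0}-(m^{N'})'\,dt\le M^{N'}.$$
By \eqref{upper}, both inequalities are equalities. So $m^{N'}$ is absolutely continuous on $\R$, and equality holds a.e.\ in \eqref{chain}. It follows that $r$ is a decreasing $C^1$ diffeomorphism of $(-\infty,t_0)$ onto $(0,\infty)$, with
\begin{equation}\label{equal}
m|r'|^{N-1}=\kappa r^{N-1}=P\quad\text{a.e.}
\end{equation}

Let $w=r(u)$, with $r(t_0)=0$. This function is continuous, $\inf w=0$, and $|\{w<s\}|=|W_s|$. On each set $\{s<u<t\}$ with $t<t_0$, both $|r'(u)|h$ and its $N$-th power have mean $1$, by \eqref{level} and \eqref{equal}. Hence $H(-\nabla w)=|r'(u)|h=1$ a.e.\ in $\{w>0\}$. Applying this to $\max(w,\varepsilon)$ in the convex set $\CC$ and letting $\varepsilon\to0$, we get
$$w(y)\le w(x)+\rho(y-x)\qquad\text{for }x,y\in\overline\CC .$$
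Take $x_j$ with $w(x_j)\to0$. The sets $x_j+W_{1-w(x_j)}$ lie in $\{w<1\}$ and eventually fill more than half of it, so they intersect pairwise. Thus $(x_j)$ is bounded, and $w(x_0)=0$ for some $x_0\in\overline\CC$. In particular $t_0<\infty$.

For every $s$, the set $x_0+W_s$ is now a subset of $\{w<s\}$ of full measure. Therefore $x_0+\CC=\CC$ and $w=\rho(\cdot-x_0)$. This means that $u=U(\rho(\cdot-x_0))$ with $U=r^{-1}$.

Put $y(s)=-sU'(s)$ and $f(s)=s^Ne^{U(s)}$. By \eqref{equal}, $y^{N-1}(s)=\int_0^sf(\tau)\,d\tau/\tau$. Hence $f'=(N-y)(y^{N-1})'$, and integration from $0$ gives $f=Ny^{N-1}(1-y/\gamma_*)$. So $0<y<\gamma_*$ and $sy'=N'y(1-y/\gamma_*)$, whence
$$y=\frac{\gamma_*(\lambda s)^{N'}}{1+(\lambda s)^{N'}}\qquad\text{for some }\lambda>0 .$$
Substituting in $e^U=s^{-N}f$ gives \eqref{bubble}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3}]
If the first alternative fails, then $\omega$ is unbounded by Proposition \ref{rigid}. Fix $r$ such that $\Omega(r)$ exceeds the additive constant in \eqref{d1}. Then $\omega(R)\ge c_uR^\beta$ for all $R\ge r$. By \eqref{d2} and \eqref{b3}, we obtain \eqref{growth} with $\sigma=(N-1)\beta$.
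\end{proof}

\begin{remark}\label{rk}
For symmetric norms, John's theorem and a linear change of variables show that $\sigma$ in Theorem \ref{thm1} can be taken to depend on $N$ only.

For every norm, $\sigma\le1$ is necessary. Let $U$ solve
$$s^{N-2}(-U'(s))^{N-1}=\int_0^s\tau^{N-2}e^{U(\tau)}d\tau,\qquad U(0)=0 .$$
Then $U\le C-cs^{1/(N-1)}$. So the integral is bounded, and $-U$ is comparable to $s^{1/(N-1)}$ at infinity. Let $\rho'$ be the analogue of $\rho$ for the norm $H(\cdot,0)$ on $\R^{N-1}$. Then $u(x',x_N)=U(\rho'(x'))$ solves \eqref{eq}. Indeed, by the Hahn--Banach theorem, the field $-|U'|^{N-1}x'/\rho'$ can be completed to a flux by a last component that depends only on $x'$. The mass of $u$ in $B_R$ is comparable to $R$.
\end{remark}

\section{The optimal exponent in the plane}\label{s5}

In this section $\CC=\R^2$ and $H$ is symmetric. We write $\omega(x,r)$ and $M(x,r)$ for the quantities defined on the disc $B_r(x)$, and $(DX)_{ij}=\partial_jX_i$. For trace-free $2\times2$ matrices we put $[A,A']=\frac12\tr(AA')$, so that $[A,A]=-\det A$. Two integrations by parts give, for $X\in W^{1,2}_{\rm loc}$ and $\eta\in C_c^\infty$,
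\begin{equation}\label{null}
\int\eta\,\big(\tr(DX^2)-(\dv X)^2\big)=\int\big(D^2\eta:X\otimes X+2(\dv X)\,X\cdot\nabla\eta\big).
\end{equation}
Let $\KK$ be the convex hull of the compact set
$$\mathcal R=\{I-2\zeta\otimes\xi:\ H(\xi)=H_0(\zeta)=\zeta\cdot\xi=1\}.$$
For two elements of $\mathcal R$ we have $[A,A']=2(\zeta\cdot\xi')(\zeta'\cdot\xi)-1$. Since $H$ is symmetric, both scalar products lie in $[-1,1]$. Therefore
\begin{equation}\label{sym}
[A,A]=1\ \text{ on }\mathcal R,\qquad[A,A']\le1\ \text{ on }\KK\times\KK .
\end{equation}
This is the only use of the symmetry of $H$.

\begin{lemma}\label{second}
We have $GI-Z\in G\KK$ a.e. There is $\Psi\in W^{1,1}_{\rm loc}(\R^2;\R^2)$ with
$$D\Psi=(G+e^u)I-Z,$$
and $\Xi=\Psi+2z$ is divergence free. Moreover, there is a symmetric matrix field $\Sigma$ with $0\le\Sigma\le CGI$ such that, for all $\lambda>0$, $\mathbf c\in\R^2$ and $0\le\eta\in C_c^\infty(\R^2)$,
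\begin{equation}\label{Boch}
\int_{\{G<\lambda\}}\eta G^2\le\frac12\int D^2\eta:\big((\Xi-\mathbf c)\otimes(\Xi-\mathbf c)+\Sigma\big)+C\lambda\int(\eta e^u+|\nabla\eta|h).
\end{equation}
\end{lemma}

\begin{proof}
We use the functions $u_k$ from \eqref{appr} on a fixed, arbitrarily large disc, and put $G_k=h_k^2/2$. The matrix $G_kI-z_k\otimes\nabla u_k$ lies within distance $o(1)G_k$ of $G_k\mathcal R$. Passing to the weak limit gives the first assertion.

By difference quotients, $u_k\in W^{2,2}$. The H\"older estimate \cite{Se} and Meyers' estimate \cite{Me} hold uniformly in $k$, because $z_k=\Theta_k\nabla u_k$ with $cI\le\Theta_k\le CI$, as in Lemma \ref{basic}. So $u_k\to u$ uniformly, and $\nabla u_k$ is bounded in $L^q$ for some $q>2$. In particular $\varepsilon_k=f_k-e^{u_k}\to0$ uniformly. For large $k$ we have $f_k>0$, and hence $\nabla u_k\ne0$ a.e.

Since $\partial_jG_k=\nabla u_k\cdot\partial_jz_k$, the rows of $P_k=(G_k+e^{u_k})I-z_k\otimes\nabla u_k$ have curls $\varepsilon_k\partial_2u_k$ and $-\varepsilon_k\partial_1u_k$. These tend to $0$ in $L^q$. By the Calder\'on--Zygmund estimate there are matrix fields $R_k\to0$ in $W^{1,q}\subset L^\infty$ such that $P_k+R_k=D\Psi_k$ for some $\Psi_k$. As $D\Psi_k$ is bounded in $L^{q/2}$, after adding constants we have $\Psi_k\to\Psi$ in $L^2$, with $D\Psi$ as stated. Thus $\dv\Psi=2e^u$ and $\dv\Xi=0$.

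Let $\Sigma$ be a weak $L^1_{\rm loc}$ limit of $4(z_k-z)\otimes(z_k-z)$, and put $\Xi_k=\Psi_k+2z_k$. Then
$$D\Xi_k=S_k+R_k-\varepsilon_kI,\qquad S_k=(G_k+f_k)I-z_k\otimes\nabla u_k+2Dz_k,\qquad\tr S_k=0 .$$
Let $\mathcal H$ be the Hessian of $H_k^2/2$ at $\nabla u_k$. Then $z_k=\mathcal H\nabla u_k$ and $Dz_k=\mathcal HD^2u_k$. So $S_k$ is self-adjoint for the scalar product defined by $\mathcal H^{-1}$, and its eigenvalues are $\pm[S_k,S_k]^{1/2}$. Its Rayleigh quotient at $z_k$ is
$$s_k=\frac{\nabla u_k\cdot S_kz_k}{2G_k}=f_k-G_k+\frac{z_k\cdot\nabla G_k}{G_k}.$$
Consequently
\begin{align*}
[S_k,S_k]\ge s_k^2&\ge(-2G_ks_k-G_k^2)\mathbf 1_{\{G_k<\lambda\}}\\
&\ge G_k^2\mathbf 1_{\{G_k<\lambda\}}-4\lambda f_k-2\dv\big(\min(G_k,\lambda)z_k\big).
\end{align*}
Now $\dv\Xi_k\to0$ uniformly. Also $\tr(S_kR_k)\to0$ in distributions, because $S_k$ is bounded in $L^1+W^{-1,2}$. Apply \eqref{null} to $X=\Xi_k-\mathbf c$ and let $k\to\infty$. Fatou's lemma gives \eqref{Boch}.
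\end{proof}

From \eqref{Boch} we derive estimates that do not depend on the height of the peaks of $u$.

\begin{lemma}\label{local}
Let $B=B_r(x)$ and $\omega=\omega(x,4r)$. For some $\mathbf c\in\R^2$ and all $\lambda>0$,
\begin{align}
\int_B\big(|\Xi-\mathbf c|^2+\tr\Sigma\big)&\le C(\omega^4+\omega^2),\label{l1}\\
\int_{B\cap\{G<\lambda\}}G^2&\le Cr^{-2}(\omega^4+\omega^2)+C\lambda\omega,\label{l2}\\
\fint_B\Big|\Psi-\fint_B\Psi\Big|&\le Cr^{-1}\big(\omega^2+M(x,2r)\big).\label{l3}
\end{align}
\end{lemma}

\begin{proof}
We may assume $B=B_1$. Let $\ell=\inf_{B_2}u$. By \eqref{b2}, the function $\log(1+(u-\ell)/\omega)$ is bounded in $W^{1,2}(B_2)$. By Fubini's theorem, Sobolev's inequality on circles and \eqref{b1}, there is a set of radii $s\in(\frac32,2)$ of positive measure for which
$$u-\ell\le C\omega\ \text{ on }\partial B_s,\qquad\int_{\partial B_s}G\le C\omega^2,\qquad\int_{\partial B_s}e^u\le C\omega .$$
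For almost every such $s$, the oscillation of $\Psi$ on $\partial B_s$ is at most $C(\omega^2+\omega)$. Let $\mathbf c$ be the mean of $\Psi$ on this circle.

By approximation with smooth radial functions, for a.e.\ $s$ we may use $\eta=\frac12(s^2-|x|^2)^+$ in \eqref{Boch}. Its Hessian is $-I$ in $B_s$, plus $s\,\nu\otimes\nu$ times the length measure on $\partial B_s$. Hence
$$\int_{\{G<\lambda\}}\eta G^2+\frac12\int_{B_s}\big(|\Xi-\mathbf c|^2+\tr\Sigma\big)\le C\int_{\partial B_s}\big(|\Psi-\mathbf c|^2+G\big)+C\lambda\omega .$$
This gives \eqref{l2}, and \eqref{l1} as $\lambda\to0$.

Let $c$ be the constant in \eqref{b2}. If $\omega\ge c/2$, then \eqref{l3} follows from \eqref{l1} and $\int_B|z|\le C\omega$. If $\omega<c/2$, then
$$\int_{B_2}e^u(u-\ell)\le e^\ell\int_{B_2}e^{2(u-\ell)}\le Ce^\ell\le CM(2).$$
Caccioppoli's inequality for $u-\ell$ gives $\int_BG\le C(\omega^2+M(2))$, and \eqref{l3} follows from Poincar\'e's inequality.
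\end{proof}

The next lemma provides the comparison fields. It does not involve $u$.

\begin{lemma}\label{comp}
Let $V$ be a smooth divergence-free field on $\overline{B_1}$ and let $0<\tau<1$. There is a trace-free matrix field $A_0$ on $B_1$ with $[A_0,A_0]=g_0^2$, where $g_0\ge0$, such that:
\begin{itemize}
\item[(i)] $\int_{B_1}[DV-A_0,DV-A_0]\le0$;
\item[(ii)] $[A,A_0]\le g_0+C\tau|A_0|$ for all $A\in\KK$;
\item[(iii)] $\|A_0\|_{L^2(B_1)}+\|\nabla g_0\|_{L^2(B_{3/4})}\le C\|DV\|_{L^2(B_1)}$;
\item[(iv)] $g_0$ is continuous and obeys the maximum principle, that is, its maximum over any closed disc in $B_1$ is attained on the boundary of that disc.
\end{itemize}
The constant $C$ is independent of $\tau$.
\end{lemma}

\begin{proof}
Identify the matrix $\begin{pmatrix}p_1&p_2-q\\p_2+q&-p_1\end{pmatrix}$ with $(p,q)\in\R^2\times\R$, so that $[A,A]=|p|^2-q^2$. Let $\Gamma=\{tA:t\ge0,\ A\in\mathcal R\}$. By \eqref{sym}, any two points of $\Gamma$ satisfy $|q-q'|\le|p-p'|$. As $\mathcal R$ is bounded, we also have $|q|\le k_0|p|$ on $\Gamma$ for a constant $k_0<1$. Let $F(p)$ be the truncation of $\inf_{(p',q')\in\Gamma}(q'+|p-p'|)$ at the levels $\pm k_0|p|$. Then $F$ is $1$-Lipschitz and positively homogeneous, and its graph contains $\Gamma$.

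For $\phi\in L^2(B_1)$, let $\psi\in W^{2,2}\cap W_0^{1,2}(B_1)$ solve $\Delta\psi=2\phi$, and put $X_\phi=(-\partial_2\psi,\partial_1\psi)$. Then $q(DX_\phi)=\phi$. The Miranda--Talenti inequality $\|D^2\psi\|_2\le\|\Delta\psi\|_2$ (see \cite{Ta}) says that $\|p(DX_\phi)\|_2\le\|\phi\|_2$. Hence
$$\phi\mapsto(1-\tau)F\big(p(DV+DX_\phi)\big)-q(DV)$$
is a contraction of $L^2(B_1)$. Its fixed point satisfies $(1-k_0)\|\phi\|_2\le C\|DV\|_2$. Put $V_0=V+X_\phi$ and $A_0=DV_0$. Then (i) and the first bound in (iii) hold, and $A_0$ takes values in the graph of $(1-\tau)F$.

If $A,A'$ lie on the graph of one $1$-Lipschitz positively homogeneous function, then $[A-tA',A-tA']\ge0$ for all $t>0$. Therefore
\begin{equation}\label{CS}
[A,A']\le[A,A]^{1/2}[A',A']^{1/2}.
\end{equation}
Apply this to $A\in\mathcal R$ and $A'=(p,F(p))$, where $p=p(A_0)$. Since $[A',A']\le g_0^2$ and $|A'-A_0|\le C\tau|A_0|$, we get (ii).

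On the graph of $(1-\tau)F$, \eqref{CS} and the Lipschitz bound give
\begin{equation}\label{ell}
[A-A',A-A']\ge\max\Big\{\big([A,A]^{1/2}-[A',A']^{1/2}\big)^2,\ c\tau|A-A'|^2\Big\}.
\end{equation}
Apply \eqref{null} to the difference quotients of $V_0$. By \eqref{ell}, we get the second bound in (iii), and also $V_0\in W^{2,2}_{\rm loc}$.

Again by \eqref{ell}, the map $f=\partial_1V_0=A_0e_1$ satisfies $c\tau|Df|^2\le-\det Df$. Up to a reflection it is quasiregular, so it is continuous and either constant or open \cite[Chapter 5]{AIM}. Moreover, \eqref{ell} implies $|(A-A')e_1|\ge c\tau|A-A'|$ on the graph. So $A_0$ is a Lipschitz, positively homogeneous function of $f$, and $g_0$ is continuous. If $f$ is constant, so is $g_0$. If $f$ is open, then near any point $x$ it takes the value $(1+\varepsilon)f(x)$ for small $\varepsilon>0$, and there $g_0=(1+\varepsilon)g_0(x)$. So $g_0$ has no positive local maximum, which proves (iv).
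\end{proof}

\begin{proposition}\label{approx}
Suppose that $R\ge C$ and $\omega(R)\le R$. Then there is a continuous function $\varphi\ge0$ on $B_{R/240}$ that obeys the maximum principle and satisfies
$$\int_{B_{R/240}}|\nabla\varphi|^2\le C,\qquad\fint_{B_{R/240}}|h-\sqrt\varphi|\le CR^{-1/30}.$$
\end{proposition}

\begin{proof}
Put $\Lambda=R$ and rescale $B_R$ to $B_{120}$, so that $\omega(120)\le\Lambda$ and $M(60)\le C\Lambda$. Set
$$\lambda=\Lambda^{5/2},\qquad\delta=\Lambda^{-1/15},\qquad g=\Lambda^{-2}G\,\mathbf 1_{\{G<\lambda\}}.$$
A subscript $\delta$ denotes convolution with a standard mollifier supported in $B_\delta$. We define
$$V=\Lambda^{-2}\,\Xi_\delta,\qquad A=\Lambda^{-2}\big((GI-Z)\mathbf 1_{\{G<\lambda\}}\big)_\delta\in g_\delta\KK .$$
By \eqref{l2}, $\int_{B_{30}\cap\{G<\mu\}}G^2\le C(\Lambda^4+\mu\Lambda)$ for every $\mu>0$. Taking $\mu=2^j\lambda$ with $j\ge0$, we find
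\begin{equation}\label{tail}
\int_{B_{30}}g^2\le C,\qquad\int_{B_{30}\cap\{G\ge\lambda\}}h\le C(\Lambda^4\lambda^{-3/2}+\Lambda\lambda^{-1/2})\le C\Lambda^{1/4}.
\end{equation}

\emph{Step 1: a lower bound for $[DV,DV]$.} For $x\in B_2$, \eqref{tail} gives
$$\omega(x,4\delta)\le C\delta\Lambda\Big(\fint_{B_{4\delta}(x)}g^2\Big)^{1/4}+C\delta^{-1}\Lambda^{1/4}.$$
Hence $\int_{B_2}(\omega^4+\omega^2)(x,4\delta)\,dx\le C\delta^4\Lambda^4$. By \eqref{l1} on the discs $B_\delta(x)$,
$$\int_{B_2}\big|(\Xi\otimes\Xi+\Sigma)_\delta-\Xi_\delta\otimes\Xi_\delta\big|\le C\delta^2\Lambda^4 .$$
Fix $0\le\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$. Use \eqref{Boch} with $\eta=\zeta_\delta$ and $\mathbf c=0$, and then \eqref{null} with $X=V$. Since $\lambda\Lambda\le\delta^2\Lambda^4$, we obtain
\begin{equation}\label{step1}
\int\zeta\,(g^2)_\delta\le\int\zeta\,[DV,DV]+C\delta^2 .
\end{equation}

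\emph{Step 2: $DV$ is close to $A$.} We remove the peaks by a Lipschitz truncation, as in \cite{AF}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and put
$$\mathcal N=\mathcal M(h\mathbf 1_{B_{30}})^2+\mathcal M(e^u\mathbf 1_{B_{30}}),\qquad E=\{x\in B_3:\ \mathcal N>10\lambda\text{ or }G\ge\lambda\}.$$
Since $h\le\sqrt{2\lambda}+h\mathbf 1_{\{G\ge\lambda\}}$, the weak $L^1$ bound for $\mathcal M$ and \eqref{tail} give
$$|E|\le C(\Lambda^{1/4}\lambda^{-1/2}+\Lambda\lambda^{-1})\le C\Lambda^{-1}.$$
For $x\in B_3$ and $r\le6$, the right-hand side of \eqref{l3} is at most $Cr\mathcal N(x)$. Summing over dyadic radii, we get
$$|\Psi(x)-\Psi(y)|\le C|x-y|\,(\mathcal N(x)+\mathcal N(y))$$
at Lebesgue points $x,y\in B_3$. So there is a $C\lambda$-Lipschitz map $\tilde\Psi$ with $\tilde\Psi=\Psi$, and hence $D\tilde\Psi=D\Psi$, a.e.\ in $B_3\setminus E$. On that set $e^u\le10\lambda$. Therefore
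\begin{gather*}
\int_{B_3}|D\tilde\Psi|^2\le C(\Lambda^4+\lambda\Lambda+\lambda^2|E|)\le C\Lambda^4,\\
\int_{B_3}\big|D\tilde\Psi-(GI-Z)\mathbf 1_{\{G<\lambda\}}\big|\le C(\Lambda+\lambda|E|)\le C\Lambda^{3/2}.
\end{gather*}
By \eqref{l1}, \eqref{b1} and Poincar\'e's inequality, each of $\Psi$ and $\tilde\Psi$ is within $C\Lambda^2$ of a constant in $L^{3/2}(B_3)$. They agree on more than half of $B_3$, so $\|\Psi-\tilde\Psi\|_{L^{3/2}(B_3)}\le C\Lambda^2$. Consequently
$$\int_{B_3}|\Xi-\tilde\Psi|\le C\Lambda^2|E|^{1/3}+C\Lambda\le C\Lambda^{5/3}.$$
Mollifying the two $L^1$ estimates, we conclude that
\begin{equation}\label{step2}
|DV-A|\le C\delta^{-3}\Lambda^{-1/3}=C\delta^2\quad\text{in }B_2 .
\end{equation}

\emph{Step 3: comparison.} By \eqref{tail} and \eqref{step2}, $A$ and $DV$ are bounded in $L^2(B_2)$. By \eqref{sym}, $[A,A]\le(g_\delta)^2\le(g^2)_\delta$ pointwise. So \eqref{step1} and \eqref{step2} give
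$$\int_{B_1}\big((g^2)_\delta-[A,A]\big)\le C\delta^2 .$$
Apply Lemma \ref{comp} with $\tau=\delta^2$. By (i)--(iii) and \eqref{step2},
$$\int_{B_1}\big([A,A]-2g_\delta g_0+g_0^2\big)\le C\delta^2 .$$
Add these two inequalities. The resulting integrand at $x$ is the average of $(g(y)-g_0(x))^2$ over $y$, taken against the mollifier centered at $x$. Since $\|\nabla g_0\|_{L^2(B_{3/4})}\le C$, it follows that $\int_{B_{1/2}}(g-g_0)^2\le C\delta^2$. With \eqref{tail} this yields
$$\int_{B_{1/2}}\Big|\frac h\Lambda-\sqrt{2g_0}\Big|\le C\delta^{1/2}+C\Lambda^{-3/4}\le C\Lambda^{-1/30}.$$
In the original variables we take $\varphi(x)=2\cdot120^2\,g_0(120x/R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{d2}, \eqref{b3} and Proposition \ref{rigid}, it suffices to show that $\omega$ is bounded whenever
\begin{equation}\label{hyp}
\liminf_{R\to\infty}\frac{\omega(R)}R=0 .
\end{equation}
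Let $\theta=\sqrt{119/120}$, and put
$$a(r)=\max\Big\{\fint_{B_r}h,\ \fint_{B_r\setminus B_{r/2}}h\Big\},\qquad b(R)=\sup_{R^\theta\le r\le R}a(r).$$
Suppose that $R\ge C$ and $\omega(R)\le R$, and let $\varphi$ be given by Proposition \ref{approx}. For $R^{\theta^2}\le r\le R/240$, the two means in $a(r)$ differ from those of $\sqrt\varphi$ by at most $CR^{-1/60}$.

Let $r_j=2^{-j}R/240$, and let $n\ge1$ satisfy $r_n\ge R^\theta$. On one of the annuli $B_{r_j}\setminus B_{r_{j+1}}$ with $j<n$, we have $\int|\nabla\varphi|^2\le C/n$. There $\varphi$ is within $Cn^{-1/2}$ of its mean, both on average and uniformly on some circle. By the maximum principle,
$$\sqrt\varphi\le\fint_{B_{r_j}\setminus B_{r_{j+1}}}\sqrt\varphi+Cn^{-1/4}\quad\text{in }B_{r_n}.$$
As $R^{-1/60}\le Cn^{-1/4}$, we obtain
\begin{equation}\label{iter}
a(r)\le\max_{j<n}a(r_j)+Cn^{-1/4}\qquad\text{for }R^{\theta^2}\le r\le r_n .
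\end{equation}

For fixed $n$ and large $R$, \eqref{iter} gives $b(R)\le C4^n\omega(R)/R+Cn^{-1/4}$. So \eqref{hyp} implies $\liminf_{R\to\infty}b(R)=0$.

Next let $c_0>0$ be a constant such that $b(R)\le c_0$ implies $\omega(R)\le R$. Taking the largest admissible $n$ in \eqref{iter}, we find constants $C_1,R_0$ such that
\begin{equation}\label{iter2}
b(R^\theta)\le b(R)+C_1(\log R)^{-1/4}\qquad\text{if }R\ge R_0\text{ and }b(R)\le c_0 .
\end{equation}
Fix $R_1\ge R_0$, depending only on $H$, with
$$C_1\sum_{i\ge0}(\theta^{-i}\log R_1)^{-1/4}\le\frac{c_0}2 .$$
Start from some $R>R_1$ with $b(R)\le c_0/2$. By \eqref{iter2} and induction, $b(R^{\theta^i})\le c_0$ as long as $R^{\theta^i}\ge R_1$. The last such $i$ gives $a(R_1)\le c_0$, and so $\omega(R_1)\le CR_1$.

Condition \eqref{hyp} is invariant under scaling. Applying the last bound to $u(s\,\cdot)+2\log s$, we get $\omega(sR_1)\le CR_1$ for every $s>0$. Hence $\omega$ is bounded.
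\end{proof}

\end{document}
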